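\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\m}{{[m]}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\title{\bf Short proofs and corrected statements for the sharp variance estimator and causal bootstrap in stratified experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a randomized experiment with $n$ units in $M$ strata, the variance of the weighted difference in means has a sharp upper bound with a natural plug-in estimator. Yu, Zhu and Liu state that this estimator is consistent, and that a causal bootstrap built on it is second-order accurate, even when the strata have bounded size. We show that both statements are false in that generality, and that no estimator of the bound is consistent when the strata have four units. We then give a one-page argument that proves the consistency theorem in every case in which it is true. Under the original assumptions, the estimator has variance $O(1/n)$ and bias $O\{(M/n)^{1/2}\}$, and the condition $M/n\to0$ cannot be weakened as a condition on the design. The argument needs no concentration inequality, Glivenko--Cantelli theorem or weak limit of the populations. We also give a direct proof of second-order refinement under additional conditions.
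\end{abstract}

\section{Introduction}

Design-based inference treats potential outcomes as fixed and the treatment assignment as the only source of randomness. Since no unit reveals both outcomes, confidence intervals rest on an upper bound for the variance. For complete randomization, \citet{AGL} found the best bound given the two marginal distributions and estimated it consistently, and \citet{IM} based a causal bootstrap on it. \citet{YZL}, hereafter YZL, carry both methods over to stratified experiments. Their Theorem~1 asserts consistency of the variance estimator and their Theorem~4 asserts second-order refinement of the bootstrap, in both cases allowing many small strata.

Neither theorem can be proved as stated, because both are false. Suppose that exactly one unit in each stratum has a nonzero outcome. One of the two arms is then constant, so the estimated covariance bound is zero in every stratum, although the true bound is positive. Averaging over strata does not remove this error. We therefore determine what is true and prove it as simply as we can.

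Our first contribution is a short proof of consistency whenever consistency holds. The existing proofs first establish convergence of empirical distributions and then transfer it to the covariance bound. \citet{AGL} use a Glivenko--Cantelli lemma and Skorohod representation. \citet{MG} use a Glivenko--Cantelli theorem with the L\'evy and bounded-Lipschitz metrics. \citet{Wang} use Wasserstein distances for a related bound with $M$ covariate cells, assuming $M^2\log M/n\to0$ and that no cell is too small. These three papers concern complete randomization and need weaker moment conditions than ours. YZL describe a route through an inequality of \citet{Bobkov}, a concentration bound and a stratified Glivenko--Cantelli theorem. We replace these steps by one inequality for the function $\min(a,b)-ab$, integrated by means of the covariance identity of \citet{H40}. Integrating the pointwise standard deviation of an empirical distribution function is a known device for the $L^1$ Wasserstein distance \citep{dBGM,BL}, and our inequality makes it applicable to the covariance bound.

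Our second contribution is to show that small strata are a real obstruction. Consistency holds for all admissible outcomes exactly when the average stratum size diverges. With strata of size four, no other estimator restores it.

Our third contribution concerns the bootstrap. We give a population that meets every hypothesis of YZL's Theorem~4 and on which the nominal $95\%$ interval has limiting coverage of about $83\%$. We then prove the refinement under added hypotheses. This proof treats all stratum sizes together, using the known principle that a zero-free generating function has small cumulants \citep{BBL,MS}.

Section~\ref{s:setup} fixes notation. Sections~\ref{s:var} and~\ref{s:boot} state the results for the variance estimator and the bootstrap, and Section~\ref{s:end} concludes. The Supplementary Material at the end contains the proofs, none of which uses a result of YZL.

\section{Stratified Randomized Experiments}\label{s:setup}

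Unit $i$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$. Stratum $m$ contains $n_\m$ units, indexed by $i\in[m]$. Independently across strata, a simple random sample of $n_{\m1}$ units is treated and the other $n_{\m0}$ are controls. We assume $n_{\m1},n_{\m0}\ge2$ throughout. Write $Z_i$ for the treatment indicator, $Y_i=Y_i(Z_i)$, $\pi_\m=n_\m/n$ and $\rho_\m=n_{\m1}/n_\m$. The average treatment effect $\tau$ is estimated by $\hat\tau=\sum_m\pi_\m\hat\tau_\m$, where $\hat\tau_\m$ is the difference in means in stratum $m$.

Within stratum $m$, let $G_\m$, $F_\m$ and $H_\m$ be the distribution functions of $Y_i(1)$, of $Y_i(0)$ and of the pair. Let $\hat G_\m$ and $\hat F_\m$ be the empirical distribution functions of the two arms. Let $S^2_{\m1}$, $S^2_{\m0}$ and $S^2_{\m\tau}$ be the variances of $Y_i(1)$, $Y_i(0)$ and their difference, and let $S_{\m10}$ be the covariance of the two outcomes, all with divisor $n_\m-1$. The sample variance $s^2_{\m z}$ of arm $z$, with divisor $n_{\m z}-1$, is unbiased for $S^2_{\m z}$. The variance of $\sqrt n(\hat\tau-\tau)$ is
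\begin{equation}\label{e:sigma}
\sigma^2=\sum_{m=1}^M\pi_\m\left(\frac{n_{\m0}}{n_{\m1}}S^2_{\m1}+\frac{n_{\m1}}{n_{\m0}}S^2_{\m0}+2S_{\m10}\right).
\end{equation}
Limits are taken along a sequence of populations with $n\to\infty$.

\begin{condition}\label{c:design}
There are constants $C\in(0,1/2)$ and $\rho_\m^\infty\in(C,1-C)$ such that $\max_m|\rho_\m-\rho_\m^\infty|\to0$.
\end{condition}

\begin{condition}\label{c:limits}
The sums $\sum_m\pi_\m S^2_{\m1}/\rho_\m$ and $\sum_m\pi_\m S^2_{\m0}/(1-\rho_\m)$ and the variance $\sigma^2$ have positive finite limits, and $\sum_m\pi_\m S^2_{\m\tau}$ has a finite limit.
\end{condition}

These are Conditions 1 and 3 of YZL. After decreasing $C$, we may assume $C\le\rho_\m\le1-C$ for all $n$ and $m$. We use the following central limit theorem, which does not involve the variance estimator.

\begin{proposition}[\citealp{LY}]\label{p:clt}
Suppose that Conditions~\ref{c:design} and~\ref{c:limits} hold, and that the largest squared deviation of a potential outcome from its stratum mean is $o(n)$. Then $\sqrt n(\hat\tau-\tau)/\sigma\xrightarrow{d}\mathcal N(0,1)$.
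\end{proposition}

\section{Sharp Variance Estimator}\label{s:var}

For distribution functions $P$ and $Q$ with left-continuous inverses $P^{-1}$ and $Q^{-1}$, define
\[
\Gamma(P,Q)=\cov\{P^{-1}(U),Q^{-1}(U)\},\qquad U\text{ uniform on }(0,1).
\]
This is the largest covariance compatible with the two marginals, and $\Gamma(P,P)$ is the variance of $P$. Put
\[
S^U_\m=\frac{n_\m}{n_\m-1}\Gamma(G_\m,F_\m),\qquad
s^U_\m=\frac{n_\m}{n_\m-1}\Gamma(\hat G_\m,\hat F_\m).
\]
The sharp bound $\sigma_S^2$ is \eqref{e:sigma} with $S^U_\m$ in place of $S_{\m10}$. It equals $\sigma^2$ for co-monotonic outcomes, that is, when every $H_\m$ equals $H^U_\m(x,y)=\min\{G_\m(x),F_\m(y)\}$. The estimator $\hat\sigma_S^2$ is \eqref{e:sigma} with $s^2_{\m1}$, $s^2_{\m0}$ and $s^U_\m$ substituted. A ratio with zero denominator is set to zero.

\begin{condition}\label{c:mom}
(i) For some $\delta\in(0,1)$ and $K<\infty$, $n^{-1}\sum_i|Y_i(z)|^{4+\delta}\le K$ for $z=0,1$ and all $n$. (ii) The bound $\sigma_S^2$ has a positive finite limit.
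\end{condition}

This is Condition 4 of YZL. Their Theorem~1 states that Conditions~\ref{c:design}--\ref{c:mom} imply
\begin{equation}\label{e:claim}
\hat\sigma_S^2-\sigma_S^2=o_P(1),\qquad
\sqrt n(\hat\tau-\tau)/\hat\sigma_S\xrightarrow{d}\mathcal N(0,\lim\sigma^2/\sigma_S^2).
\end{equation}
What these conditions do imply is the following, where $b_n=E\hat\sigma_S^2-\sigma_S^2$.

\begin{theorem}[Consistency]\label{t:main}
Under Conditions~\ref{c:design} and~\ref{c:mom}(i), there is a constant $A=A(C,\delta,K)$ such that
\begin{equation}\label{e:main}
\var(\hat\sigma_S^2)\le A^2/n,\qquad |b_n|\le A(M/n)^{1/2}.
\end{equation}
Under Conditions~\ref{c:design}--\ref{c:mom}, each assertion in \eqref{e:claim} holds if and only if $b_n\to0$. In particular, both hold if $M/n\to0$.
\end{theorem}

The number of strata may diverge, their sizes may be arbitrarily unequal, and a vanishing fraction of the units may lie in small strata. The next result shows that no weaker requirement on the design will do.

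\begin{theorem}[Small strata]\label{t:small}
(i) For any designs satisfying Condition~\ref{c:design} with $\limsup M/n>0$, there are binary outcomes for which, along a subsequence, Conditions~\ref{c:limits} and~\ref{c:mom} hold and both assertions in \eqref{e:claim} fail.

(ii) Let $n_{\m1}=n_{\m0}=2$ for all $m$. No estimator based on $\{(Y_i,Z_i)\}_{i=1}^n$ is consistent for $\sigma_S^2$ along every sequence of populations satisfying Conditions~\ref{c:limits} and~\ref{c:mom}.
\end{theorem}

The bias is visible in YZL's own simulations. For additive effects, equal propensity scores and strata of size $10$, they report $\hat\sigma_S/\sigma=0.89$ at both $M=10$ and $M=20$.

\begin{remark}
The order of the bias bound is attained. Take strata of common size $N\to\infty$ with $\rho_\m=1/2$, and let $Y_i(1)=Y_i(0)$ be one for half of each stratum and zero otherwise. If $1/2+D$ is the treated mean in a stratum, then $\Gamma(\hat G_\m,\hat F_\m)=1/4-|D|+D^2\le1/4-|D|/2$. Hence $b_n\le-E|D|$. By Proposition~\ref{p:clt} applied to one stratum, $E|D|$ is at least a positive multiple of $N^{-1/2}=(M/n)^{1/2}$.
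\end{remark}

\section{Causal Bootstrap Based on Rank-preserving Imputation}\label{s:boot}

For $i\in[m]$, set $u_i=\hat G_\m(Y_i)$ if $Z_i=1$ and $u_i=\hat F_\m(Y_i)$ if $Z_i=0$. The bootstrap of YZL gives unit $i$ the potential outcomes $\{\hat G_\m^{-1}(u_i),\hat F_\m^{-1}(u_i)\}$ and reruns the design on this imputed population. With stars marking bootstrap quantities, let
\[
T=\frac{\sigma_S}{\sigma}\,\frac{\sqrt n(\hat\tau-\tau)}{\hat\sigma_S},\qquad
T^*=\frac{\sqrt n(\hat\tau^*-\tau^*)}{\hat\sigma_S^*}.
\]
The imputed outcomes are co-monotonic, so $T^*$ is exactly the statistic $T$ of the imputed population. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. YZL's Theorem~4 asserts that
\begin{equation}\label{e:second}
\begin{split}
\sup_t|\pr(T\le t)-\Phi(t)|&=O(n^{-1/2}),\\
\sup_t|\pr(T\le t)-\pr^*(T^*\le t)|&=o_P(n^{-1/2}).
\end{split}
\end{equation}
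Besides Conditions~\ref{c:design}, \ref{c:limits} and~\ref{c:mom}(ii), it assumes the following:
\begin{enumerate}
\item[(a)] the outcomes are bounded;
\item[(b)] the pooled distributions $\sum_m\pi_\m G_\m$ and $\sum_m\pi_\m F_\m$ have non-lattice limits;
\item[(c)] each ratio $\log n_\m/\log n$ converges;
\item[(d)] the average effect and the variance are three times Fr\'echet differentiable functionals of $(G,F,H)$, with two bounded derivatives;
\item[(e)] $\sum_m\pi_\m\|H_\m-H^U_\m\|_\infty=o(n^{-1/2})$.
\end{enumerate}

\begin{theorem}[Failure at first order]\label{t:fail}
Let $n_{\m1}=n_{\m0}=2$, and let the values of $Y_i(1)=Y_i(0)$ in stratum $m$ be $m/M+(1,0,0,0)$. All the assumptions just listed hold. Nevertheless $T\xrightarrow{d}\mathcal N(0,2)$, while $T^*\xrightarrow{d}\mathcal N(0,1)$ conditionally on any sequence of realized assignments.
\end{theorem}

Neither supremum in \eqref{e:second} tends to zero here, and the Edgeworth expansion in YZL's Theorem~3 fails as well. The normal and bootstrap $95\%$ intervals both have limiting coverage $2\Phi(1.96/\sqrt2)-1\approx0.83$.

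The example also shows why (b) is of no help: shifting a stratum changes the pooled distributions but leaves $T$ and $T^*$ unchanged. We impose regularity within strata instead. Write $\eta_\m=n_\m^{-1/2}\log n$.

\begin{condition}\label{c:smooth}
(i) $M(\log n)^2=o(n^{1/2})$.

(ii) For some constant $L$ and all $n$ and $m$, there are reference distribution functions $\tilde G_\m$ and $\tilde F_\m$ with
\[
\|G_\m-\tilde G_\m\|_\infty+\|F_\m-\tilde F_\m\|_\infty\le L\eta_\m .
\]
Each is supported on an interval containing the corresponding potential outcomes of stratum $m$, and has a density with values in $[1/L,L]$ on that interval.

(iii) $\sum_m\pi_\m\|H_\m-H^U_\m\|_\infty\to0$.
\end{condition}

Parts (i) and (ii) are not assumed by YZL, whereas part (iii) is weaker than (e).

\begin{theorem}[Second-order refinement]\label{t:second}
Under Conditions~\ref{c:design} and~\ref{c:smooth}, both assertions in \eqref{e:second} hold.
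\end{theorem}

\section{Conclusion and future work}\label{s:end}

The sharp variance estimator concentrates around its mean in every stratification regime, so its consistency is purely a question of bias. This suggests a repair. Choose $h_n\to\infty$, and in strata with $n_\m<h_n$ replace $2s^U_\m$ by Neyman's term $s^2_{\m1}+s^2_{\m0}$, whose mean is at least $2S^U_\m$. By the proof of Theorem~\ref{t:main}, the resulting estimator has variance $O(1/n)$ and mean at least $\sigma_S^2-O(h_n^{-1/2})$. It is therefore asymptotically conservative in all regimes.

We do not claim that Condition~\ref{c:smooth} is minimal, and the exact range of validity of \eqref{e:second} remains open. We have not addressed YZL's separate procedure for paired experiments.

\appendix
\section*{Supplementary Material}

\section{Proof of Theorem~\ref{t:main}}

Let $k(a,b)=\min(a,b)-ab\ge0$ on $[0,1]^2$. The identity of \citet{H40} states that the covariance under a joint distribution function $H$ with marginals $P,Q$ and finite second moments is $\iint\{H(x,y)-P(x)Q(y)\}\dd x\dd y$. In particular,
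\begin{equation}\label{e:hoeff}
\Gamma(P,Q)=\iint k\{P(x),Q(y)\}\dd x\dd y .
\end{equation}
Write $\|X\|_2=(EX^2)^{1/2}$.

\begin{lemma}\label{l:k}
Let $a,b\in[0,1]$, and let $\hat a,\hat b$ be $[0,1]$-valued random variables, with any dependence, such that $\|\hat a-a\|_2^2\le\epsilon^2a(1-a)$ and $\|\hat b-b\|_2^2\le\epsilon^2b(1-b)$. Then
\[
\|k(\hat a,\hat b)-k(a,b)\|_2\le4\epsilon\min(a,1-a,b,1-b)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $k(a,b)=k(b,a)=k(1-a,1-b)$, we may assume that $a$ is the smallest of the four numbers. If $a=0$, then $\hat a=0$ and both sides vanish. Otherwise put $\lambda=a/b\in[a,1]$ and $D=|\hat a-a|+\lambda|\hat b-b|$. From $\min(\hat a,\lambda\hat b)\le\min(\hat a,\hat b)\le\hat a$ we get $|\min(\hat a,\hat b)-a|\le D$. Also $|\hat a\hat b-ab|\le\hat b|\hat a-a|+a|\hat b-b|\le D$. Finally, $\|D\|_2\le\epsilon\sqrt a+\lambda\epsilon\sqrt b\le2\epsilon\sqrt a$.
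\end{proof}

\noindent\textbf{1. One stratum.} Put $p=4+\delta$ and $\epsilon=(Cn_\m)^{-1/2}$, and define $R_\m\ge0$ by
\[
R_\m^p=n_\m^{-1}\sum_{i\in[m]}\{|Y_i(1)|^p+|Y_i(0)|^p\}.
\]
Let $P$ be $G_\m$ or $F_\m$, with empirical version $\hat P$ from arm $z$. The variance formula for a simple random sample and Markov's inequality give
\[
\|\hat P(x)-P(x)\|_2^2\le\frac{P(x)\{1-P(x)\}}{n_{\m z}},\qquad
\min\{P(x),1-P(x)\}\le\Big(\frac{R_\m}{|x|}\Big)^p .
\]
Note that $1/n_{\m z}\le\epsilon^2$. For any $P,Q\in\{G_\m,F_\m\}$, apply Lemma~\ref{l:k} inside \eqref{e:hoeff}, use Minkowski's inequality, and integrate over $r=\max(|x|,|y|)$:
\begin{equation}\label{e:Gamma}
\|\Gamma(\hat P,\hat Q)-\Gamma(P,Q)\|_2
\le4\epsilon\int_0^\infty\min\{1,(R_\m/r)^{p/2}\}\,8r\dd r
=\frac{16p}{\delta}\,\epsilon R_\m^2 .
\end{equation}

Write $\sigma_S^2=\sum_m\pi_\m V_\m$ and $\hat\sigma_S^2=\sum_m\pi_\m\hat V_\m$. All three terms of $\hat V_\m-V_\m$ are covered by \eqref{e:Gamma}. Indeed, $s^U_\m-S^U_\m$ is a multiple, at most $2$, of $\Gamma(\hat G_\m,\hat F_\m)-\Gamma(G_\m,F_\m)$, and
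\[
s^2_{\m z}-S^2_{\m z}=\frac{n_{\m z}}{n_{\m z}-1}\{\Gamma(\hat P,\hat P)-\Gamma(P,P)\}
+\Big(\frac1{n_{\m z}-1}-\frac1{n_\m-1}\Big)\Gamma(P,P),
\]
where the last term is at most $2\epsilon R_\m^2$. The weights $n_{\m0}/n_{\m1}$ and $n_{\m1}/n_{\m0}$ are at most $1/C$. Hence, for a constant $A_0=A_0(C,\delta)$,
\[
\|\hat V_\m-V_\m\|_2\le A_0R_\m^2\,n_\m^{-1/2}.
\]

\noindent\textbf{2. Summing over strata.} Jensen's inequality gives $\sum_m\pi_\m R_\m^4\le(2K)^{4/p}$. Put $A=A_0(2K)^{2/p}$ and recall that $\pi_\m/n_\m=1/n$. Independence of the strata and the Cauchy--Schwarz inequality give, respectively,
\[
\var(\hat\sigma_S^2)\le A_0^2\sum_m\frac{\pi_\m^2R_\m^4}{n_\m}\le\frac{A^2}n,\qquad
|b_n|\le A_0\sum_m\frac{\pi_\m R_\m^2}{n_\m^{1/2}}\le A\Big(\frac Mn\Big)^{1/2}.
\]
This is \eqref{e:main}.

\medskip\noindent\textbf{3. The limits.} By \eqref{e:main}, $\hat\sigma_S^2-\sigma_S^2=b_n+o_P(1)$, which settles the first assertion in \eqref{e:claim}. The number $\bar\sigma^2=\sigma_S^2+b_n$ is bounded. It is also bounded away from zero, because $s^U_\m\ge0$ implies $\bar\sigma^2\ge C\sum_m\pi_\m S^2_{\m1}/\rho_\m$. Since $\max_iY_i(z)^2\le(nK)^{2/p}=o(n)$, Proposition~\ref{p:clt} and Slutsky's lemma give
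\[
(\bar\sigma/\sigma)\sqrt n(\hat\tau-\tau)/\hat\sigma_S\xrightarrow{d}\mathcal N(0,1).
\]
So the second assertion also holds exactly when $b_n\to0$. \qed

\section{Proofs of Theorems~\ref{t:small} and~\ref{t:fail}}

\begin{proof}[Proof of Theorem~\ref{t:small}]
(i) In each stratum let $Y_i(1)=Y_i(0)$ equal one for a single unit and zero for the rest. Then $S^2_{\m1}=S^2_{\m0}=S^U_\m=1/n_\m$ and $S^2_{\m\tau}=0$. One arm contains only zeros, so $s^U_\m=0$ under every assignment. The sample variances are unbiased, and thus
\[
b_n=-2\sum_m\pi_\m/n_\m=-2M/n .
\]
Each quantity that Conditions~\ref{c:limits} and~\ref{c:mom} require to have a positive limit lies between $M/n$ and $2M/(Cn)$. Choose a subsequence along which they all converge and $M/n$ has a positive limit. Theorem~\ref{t:main} finishes the proof.

(ii) Let the control outcomes of every stratum be $(0,0,1,1)$. Draw the vectors of treated potential outcomes independently across strata, under one of two priors. The even prior is uniform on the vectors in $\{0,1\}^4$ with even sum, and the odd prior is uniform on those with odd sum. Under either prior, any two coordinates are independent fair bits. Only two coordinates are observed, so the data have the same law under both priors.

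A vector with sum $w$ has $S^U_\m=(4/3)k(w/4,1/2)=\min(w,4-w)/6$. The mean of this quantity is $1/4$ under the even prior and $1/6$ under the odd prior. Under both, $ES^2_{\m1}=1/4$, $S^2_{\m0}=1/3$ and $ES_{\m10}=0$. By the strong law of large numbers, almost every sequence of populations satisfies Conditions~\ref{c:limits} and~\ref{c:mom}, with $\sigma^2\to7/12$. The limit of $\sigma_S^2$ is $13/12$ under the even prior and $11/12$ under the odd prior. By dominated convergence, an estimator consistent along all these sequences would converge in probability to both numbers under a single law of the data, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fail}]
We have $S^2_{\m1}=S^2_{\m0}=1/4$, $S^2_{\m\tau}=0$ and $\sigma^2=\sigma_S^2=1$, so Conditions~\ref{c:design}--\ref{c:mom} hold. Assumptions (a) and (c) are clear, and (e) holds because $H_\m=H^U_\m$. The pooled distributions converge to a mixture of the uniform laws on $[0,1]$ and $[1,2]$, which gives (b). The functionals in (d) are polynomials of degree at most two in moments of bounded variables, so (d) holds.

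Now remove the shifts $m/M$. In each stratum one arm shows $\{0,1\}$ and the other shows $\{0,0\}$. Hence $\hat\sigma_S^2=1/2$ always, and $\hat\tau_\m=\xi_m/2$ for independent fair signs $\xi_m$. Therefore $T=\sqrt2\,M^{-1/2}\sum_m\xi_m\xrightarrow{d}\mathcal N(0,2)$.

The imputed outcomes of a stratum are $(0,1,1,1)$ for one arm and $(0,0,0,0)$ for the other. On resampling, $\hat\tau_\m^*-\tau_\m^*=\xi_m^*/4$ for independent fair signs $\xi_m^*$. The stratum's variance estimate is $0$ or $1/2$, each with probability $1/2$. Thus $\sqrt n(\hat\tau^*-\tau^*)=M^{-1/2}\sum_m\xi^*_m/2$ and $(\hat\sigma_S^*)^2\to1/4$ in conditional probability, so $T^*\xrightarrow{d}\mathcal N(0,1)$.
\end{proof}

\section{Proof of Theorem~\ref{t:second}}

For scores $c=(c_1,\dots,c_n)$, write $\Lambda(c)=\sum_m\sum_{i\in[m]}(Z_i-\rho_\m)c_i$. We reduce $T$ to such a linear statistic, as is customary for studentized statistics \citep{Hall}, and apply the following expansion.

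\begin{lemma}\label{l:edge}
Suppose that $\max_i|c_i|\le B$ and $v=\var\,\Lambda(c)\ge n/B$ for a constant $B$. Suppose also that
\begin{equation}\label{e:nonlattice}
\sup_{\epsilon\le|s|\le D}|Ee^{\ii s\Lambda(c)}|=o(n^{-1/2})\qquad\text{whenever }0<\epsilon<D .
\end{equation}
Then, with $\kappa=E\Lambda(c)^3$ and uniformly in $x$,
\[
\pr\{\Lambda(c)\le x\sqrt v\}=\Phi(x)-\frac{\kappa}{6v^{3/2}}(x^2-1)\phi(x)+o(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
For complex $|z|<\pi/(2B)$, the numbers $w_i=e^{zc_i}$ have positive real part. The roots of the polynomial $\prod_{i\in[m]}(x+w_i)$ therefore lie in the open left half-plane. By the Gauss--Lucas theorem, so do the roots of its derivative of order $n_{\m0}$. The value of that derivative at $0$ is a positive multiple of $E\prod_{i\in[m]}w_i^{Z_i}$, which is thus nonzero.

Hence $\ell(z)=\log Ee^{z\Lambda(c)}$ is analytic on this disc, with $\ell(0)=0$ and $\operatorname{Re}\ell(z)\le nB|z|$. The Borel--Carath\'eodory inequality gives $|\ell|=O(n)$ on the disc of half the radius. By Cauchy's estimates, $v=O(n)$, $\kappa=O(n)$ and
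\[
\ell(\ii s)=-vs^2/2-\ii\kappa s^3/6+O(ns^4)\qquad(|s|\le\epsilon)
\]
for a fixed $\epsilon>0$. Decrease $\epsilon$ so that the last two terms total at most $vs^2/4$ in modulus.

Let $\chi$ be the characteristic function of $\Lambda(c)/\sqrt v$. Let $\Psi$ be the proposed expansion, whose Fourier--Stieltjes transform is $\psi(u)=e^{-u^2/2}\{1-\ii\kappa u^3/(6v^{3/2})\}$. Using $|e^\zeta-1-\zeta|\le|\zeta|^2e^{|\zeta|}$, we get
\[
|\chi(u)-\psi(u)|=O(n^{-1})(u^4+u^6)e^{-u^2/4}\qquad(|u|\le\epsilon\sqrt v).
\]
Esseen's smoothing inequality \citep[Section XVI.3]{Feller} bounds the uniform error by
\[
\frac1\pi\int_{|u|\le D\sqrt v}\frac{|\chi(u)-\psi(u)|}{|u|}\dd u+\frac{24\|\Psi'\|_\infty}{\pi D\sqrt v}.
\]
By the preceding estimate and \eqref{e:nonlattice}, the integral is $o(n^{-1/2})$ for every fixed $D$. Let $D\to\infty$.
\end{proof}

Below, implied constants depend only on $C$ and $L$. Shifting the outcomes of one arm in one stratum changes neither $T$ nor $T^*$. We may therefore assume that the supports of all references lie in $[0,L]$. Put
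\[
r_n=\sum_m\pi_\m\eta_\m^2=M(\log n)^2/n=o(n^{-1/2}).
\]
Let $\tilde H_\m(x,y)=\min\{\tilde G_\m(x),\tilde F_\m(y)\}$ and $d_\m=\|H_\m-\tilde H_\m\|_\infty$. Since $\sum_m\pi_\m\eta_\m\le r_n^{1/2}$, Condition~\ref{c:smooth} gives $\sum_m\pi_\m d_\m\to0$.

\medskip\noindent\textbf{1. Linearization.} Let $\mathcal E$ be the event that $\|\hat G_\m-G_\m\|_\infty\le\eta_\m$ and $\|\hat F_\m-F_\m\|_\infty\le\eta_\m$ for all $m$. The mean of a simple random sample of $j$ values in $[0,1]$ deviates from its expectation by more than $\eta$ with probability at most $2e^{-2j\eta^2}$ \citep{H63}. A union bound gives $\pr(\mathcal E^c)\le4ne^{-2C(\log n)^2}=o(1/n)$.

If $|\Delta|,|\Delta'|\le h$ and all arguments lie in $[0,1]$, then
\begin{align*}
k(u+\Delta,u'+\Delta')-k(u,u')={}&\{I(u<u')-u'\}\Delta+\{I(u\ge u')-u\}\Delta'\\
&+O(h^2)+O(h)\,I(|u-u'|\le2h).
\end{align*}
Take $u=\tilde P(x)$ and $u'=\tilde Q(y)$ with $\tilde P,\tilde Q\in\{\tilde G_\m,\tilde F_\m\}$, and integrate over the product of their supports. The densities are at least $1/L$, so the band $|u-u'|\le2h$ has area at most $4L^2h$. By \eqref{e:hoeff}, for any $P,Q$ carried by these supports and uniformly within $h$ of $\tilde P,\tilde Q$,
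\[
\Gamma(P,Q)-\Gamma(\tilde P,\tilde Q)=\int w(P-\tilde P)\dd x+\int w'(Q-\tilde Q)\dd y+O(h^2).
\]
Here $w$ and $w'$ are bounded by $L$ and depend only on the references.

Apply this with $h=(L+1)\eta_\m$ to the empirical and to the population distributions, subtract, and integrate by parts. The normalizing factors in $V_\m$ and $\hat V_\m$ contribute $O(1/n_\m)=O(\eta_\m^2)$. On $\mathcal E$ we obtain
\[
\hat\sigma_S^2-\sigma_S^2=n^{-1}\Lambda(g)+O(r_n),\qquad n^{-1}\Lambda(g)=O(r_n^{1/2}),
\]
where $g_i=f_{\m1}\{Y_i(1)\}+f_{\m0}\{Y_i(0)\}$. The functions $f_{\m z}$ are uniformly bounded and uniformly Lipschitz, and depend only on the design and the references. We also have, exactly,
\[
\sqrt n(\hat\tau-\tau)=n^{-1/2}\Lambda(a),\qquad a_i=Y_i(1)/\rho_\m+Y_i(0)/(1-\rho_\m).
\]

\noindent\textbf{2. Moments.} Let $\omega=n^{-1}\cov\{\Lambda(a),\Lambda(g)\}$ and $\kappa_0=n^{-1}E\Lambda(a)^3$. Stratum $m$ contributes to a covariance and to a third moment of $\Lambda$ the corresponding central moment of the scores under $H_\m$, multiplied respectively by
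\[
\frac{n_{\m1}n_{\m0}}{n_\m-1}\qquad\text{and}\qquad
\frac{n_{\m1}n_{\m0}(n_{\m0}-n_{\m1})}{(n_\m-1)(n_\m-2)}.
\]
Both factors are $O(n_\m)$. For bounded Lipschitz $f_1$ and $f_0$, integration by parts gives
\begin{equation}\label{e:parts}
\int f_1(x)f_0(y)\dd(H_\m-\tilde H_\m)=O(d_\m),
\end{equation}
with a constant depending on their bounds and Lipschitz constants. Consequently $\sigma^2$, $\omega$ and $\kappa_0$ differ by $o(1)$ from the bounded quantities obtained on replacing $H_\m$ by $\tilde H_\m$. Hoeffding's identity and Condition~\ref{c:smooth}(iii) give $\sigma_S^2-\sigma^2\to0$.

Under $\tilde H_\m$, the score $a_i$ has the law of
\[
\tilde a_\m=\tilde G_\m^{-1}(U)/\rho_\m+\tilde F_\m^{-1}(U)/(1-\rho_\m).
\]
This variable is uniformly bounded. It increases in $U$ with slope at least $1/L$, so its density is at most $L$. In particular, $\sigma^2$ is bounded away from zero.

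\medskip\noindent\textbf{3. The characteristic function.} We verify \eqref{e:nonlattice} for any scores with $\max_i|c_i-a_i|\to0$. Strata with fewer than $n^{1/4}$ units have total weight at most $Mn^{-3/4}\to0$. We can therefore choose, for each $n$, a stratum of size $N\ge n^{1/4}$ with $d_\m\to0$.

Fix $0<\epsilon<D$. The bounds on $\tilde a_\m$ and its density keep $|Ee^{\ii s\tilde a_\m}|$ uniformly away from one for $\epsilon\le|s|\le D$. Put $q_{ij}=1-|\cos\{s(c_i-c_j)/2\}|$. Using $1-|\cos\theta|\ge(1-\cos2\theta)/4$ and \eqref{e:parts}, we find $\gamma>0$ such that, for large $n$ and all these $s$,
\[
\frac1{N^2}\sum_{i,j\in[m]}q_{ij}\ge\frac14\Big(1-\Big|\frac1N\sum_{i\in[m]}e^{\ii sc_i}\Big|^2\Big)\ge\gamma .
\]

We now use the familiar device of random pairing. Generate the assignment in this stratum by drawing $J=\lfloor\min(C,\gamma/8)N\rfloor$ disjoint pairs successively at random, treating one member of each pair by a fair coin, and completely randomizing the remaining units. Averaging over the coins bounds $|Ee^{\ii s\Lambda(c)}|$ by $E\prod(1-q_{ij})$, the product running over the drawn pairs. At each draw, the earlier draws have excluded at most $4JN\le\gamma N^2/2$ ordered pairs. The conditional mean of the next $q_{ij}$ is thus at least $\gamma/2$. Hence $|Ee^{\ii s\Lambda(c)}|\le(1-\gamma/2)^J=o(n^{-1/2})$.

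\medskip\noindent\textbf{4. Expansion of $T$.} Take any sequence $t=t_n$ with $|t|\le\log n$, and put
\[
c=a-\frac{t\sigma}{2\sigma_S^2\sqrt n}\,g .
\]
On $\mathcal E$, Step 1 gives $\hat\sigma_S/\sigma_S=1+\Lambda(g)/(2n\sigma_S^2)+O(r_n)$. So, within $\mathcal E$, the event $\{T\le t\}$ lies between the two events $\{\Lambda(c)\le\sigma\sqrt n\,(t\pm O(|t|r_n))\}$. By Step 2,
\[
v=n\sigma^2\Big\{1-\frac{t\omega}{\sigma\sigma_S^2\sqrt n}+O\Big(\frac{t^2}n\Big)\Big\},\qquad
\kappa=n\kappa_0+O(|t|\sqrt n).
\]
Steps 2 and 3 allow us to apply Lemma~\ref{l:edge}, at the points
\[
x=t+\frac{\omega t^2}{2\sigma\sigma_S^2\sqrt n}+O(|t|^3/n+|t|r_n).
\]
The decay of $\phi$ absorbs the powers of $t$ in the errors, and $r_n=o(n^{-1/2})$. Therefore
\begin{equation}\label{e:edge}
\pr(T\le t)=\Phi(t)+\frac{\phi(t)}{\sqrt n}\Big\{\frac{\omega t^2}{2\sigma\sigma_S^2}-\frac{\kappa_0(t^2-1)}{6\sigma^3}\Big\}+o(n^{-1/2}).
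\end{equation}
Since the sequence $t_n$ was arbitrary, this is uniform on $|t|\le\log n$. Monotonicity of $\pr(T\le t)$ extends it to all $t$, which proves the first line of \eqref{e:second}. By Step 2, \eqref{e:edge} can be written as $\Psi_n(t)+o(n^{-1/2})$, where $\Psi_n$ depends only on the design and the references.

\medskip\noindent\textbf{5. The bootstrap.} On $\mathcal E$, the functions $\hat G_\m$ and $\hat F_\m$ are within $(L+1)\eta_\m$ of continuous functions, so their jumps are at most $2(L+1)\eta_\m$. The empirical distribution function of $\{u_i:i\in[m]\}$ is then within $2(L+1)\eta_\m$ of the uniform one. Since $\hat G_\m^{-1}(u_i)\le x$ if and only if $u_i\le\hat G_\m(x)$, and likewise for $\hat F_\m$, each imputed marginal is within $3(L+1)\eta_\m$ of its reference.

The imputed outcomes are co-monotonic and take only observed values. On $\mathcal E$, the imputed population thus satisfies Condition~\ref{c:smooth} with the constant $6(L+1)$ and the same references. For each $n$, choose the assignment in $\mathcal E$ that maximizes $\sup_t|\pr^*(T^*\le t)-\Psi_n(t)|$. Steps 1--4, applied to the resulting sequence of imputed populations, show that this maximum is $o(n^{-1/2})$. As $\pr(\mathcal E)\to1$, the second line of \eqref{e:second} follows. \qed

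\end{document}
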